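\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert #1 \Vert}
\newcommand{\brk}[1]{\langle #1 \rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of well-posedness for the Ohkitani model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chae, Jeong, Na and Oh proved that the logarithmically singular surface quasi-geostrophic (SQG) equation
\begin{equation*}
\partial_t\theta-\nabla^\perp\log(10+(-\Delta)^{\frac12})\theta\cdot\nabla\theta=0
\end{equation*}
is locally well-posed for data in $H^{s_0}$, $s_0>4$, if the Sobolev exponent is allowed to decrease in time. We give a short and self-contained proof of their theorem. After symmetrization in all three interacting frequencies, the nonlinear term in the energy identity reduces to one $3\times3$ determinant, which is bounded by the mean value theorem. Differences of solutions obey an $L^2$ estimate without loss, and this gives both the convergence of Fourier truncations and uniqueness. The argument covers every $s_0>3$. It also shows that $H^\infty$ data remain smooth on the whole interval of existence.
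\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $\Omega$ be $\bbR^2$, $\bbT^2$ or $\bbT\times\bbR$, with $\bbT=\bbR/2\pi\bbZ$. The \textit{Ohkitani model} \cite{Oh} for a real scalar $\theta(t,\cdot)$ on $\Omega$ is
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=0,\\
&u=-\nabla^\perp\Gamma\theta,\qquad \Gamma=\log(10+\Lambda),
\end{aligned}
\right.
\end{equation}
where $\Lambda=(-\Delta)^{\frac12}$ and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. The first main theorem of Chae, Jeong, Na and Oh \cite{CJNO} solves the Cauchy problem for \eqref{eq:model} in Sobolev spaces whose exponent decreases with time. Our purpose is to give a simpler proof, which yields the following slightly stronger statement. As in the proof in \cite{CJNO}, we use the norms $\nrm{f}_{H^s}=\nrm{(10+\Lambda)^sf}_{L^2}$.

\begin{maintheorem}\label{thm:wp}
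Let $s_0>\sigma>3$. There is a constant $K=K(s_0,\sigma)$ with the following property. Given $\theta_0\in H^{s_0}(\Omega)$ and $M>K\nrm{\theta_0}_{H^{s_0}}$, put
\begin{equation*}
s(t)=s_0-Mt,\qquad T=\frac{s_0-\sigma}{M}.
\end{equation*}
Then \eqref{eq:model} has a solution $\theta\in C([0,T];H^3)\cap C^1([0,T];H^{3/2})$ with $\theta(0)=\theta_0$ and
\begin{equation}\label{eq:main}
\nrm{\theta(t)}_{H^{s(t)}}\le\nrm{\theta_0}_{H^{s_0}}\qquad\text{for all } t\in[0,T].
\end{equation}
No other solution in $L^\infty([0,T];H^3)$ has the same initial data.
\end{maintheorem}

\begin{remark}
The theorem of \cite{CJNO} assumes $s_0>4$. It provides a time $T=T(s_0,\nrm{\theta_0}_{H^{s_0}})$, a continuous decreasing exponent $s(t)>4$ with $s(0)=s_0$, the bound \eqref{eq:main} up to a constant, and uniqueness in $L^\infty([0,T];H^4)$. All of this follows from Theorem~\ref{thm:wp} with $\sigma=\frac12(s_0+4)$ and $M=1+K\nrm{\theta_0}_{H^{s_0}}$. If one prefers the norms $\nrm{(1-\Delta)^{s/2}f}_{L^2}$, then \eqref{eq:main} holds with an extra factor $11^{s_0}$.
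\end{remark}

It is pointed out in \cite[\S2.1]{CJNO} that the proof given there does not keep smooth data smooth on any fixed time interval. A few more lines of our argument settle this point.

\begin{maintheorem}\label{thm:smooth}
Let $\theta$ be the solution of Theorem~\ref{thm:wp}. There is $L\ge0$, depending only on $\sigma$ and $\nrm{\theta_0}_{H^{s_0}}$, such that if $\theta_0\in H^m(\Omega)$ for some $m\ge s_0$, then
\begin{equation*}
\nrm{\theta(t)}_{H^{m\exp(-Lt)}}\le e^{m2^m}\nrm{\theta_0}_{H^m}\qquad\text{for all } t\in[0,T].
\end{equation*}
In particular, if $\theta_0\in H^\infty=\bigcap_mH^m$, then $\theta\in C^\infty([0,T]\times\Omega)$.
\end{maintheorem}

The remaining theorems of \cite{CJNO}, on the limit of the $\delta$-SQG equations and on dissipative models, are not reproved here.

\subsection{Previous works}

\noindent\textbf{Generalized SQG equations.} For $\Gamma=\Lambda^\beta$ with $-1<\beta<0$, Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} obtained local well-posedness in $H^4$. They wrote the most singular term of the energy estimate as a commutator, and our estimate \eqref{eq:diff} below is a Fourier-side form of their cancellation. Hu, Kukavica and Ziane \cite{HKZ} lowered the regularity to $H^s$ with $s>3+\beta$. A recent treatment by commutator estimates is in Kumar \cite{K}.

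\medskip

\noindent\textbf{The Ohkitani model.} With a dissipative term, local well-posedness was shown in \cite{CCCGW} for fractional dissipation, and in \cite{CJNO} and Kumar--Martinez \cite{KM} for logarithmic dissipation. Without dissipation, Chae, Jeong and Oh \cite{CJO} proved ill-posedness in each fixed $H^s$, $s>3$, on $\bbT^2$ and $\bbT\times\bbR$. Some loss of regularity must therefore be allowed.

The only earlier proof of inviscid well-posedness that we know is the one in \cite{CJNO}. It expands $|\xi|^s$ by means of a remainder lemma and splits the nonlinearity into four terms, two of which need further symmetrizations. A fifth term accounts for the inhomogeneous weight. Existence is then deduced from the viscous theory of \cite{CCCGW}, and uniqueness from a second losing estimate, in negative Sobolev spaces. We keep from \cite{CJNO} the weight $(10+|\xi|)^{s_0-Mt}$ and the way its time derivative absorbs a logarithm. The other steps are replaced.

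\medskip

\noindent\textbf{Sources of the method.} Symmetrization over triads of frequencies is classical in two-dimensional turbulence, where it shows that each triad conserves energy and enstrophy separately; see Fj{\o}rtoft \cite{Fj} and Kraichnan \cite{Kr}. The work closest to ours in technique is that of Hunter and Shu \cite{HS}. For a one-dimensional cubic model of SQG fronts, they combine symmetrized energy estimates on the Fourier side with a decreasing Sobolev exponent. Losing estimates for transport equations go back to Bahouri and Chemin \cite{BC}. The construction of solutions from a bound in a high norm and convergence in a low norm is standard \cite[Chapter~3]{MB}. Our contribution is the observation that, for \eqref{eq:model}, the fully symmetrized symbol has an immediate pointwise bound which is enough for the whole theorem.

\subsection{Ideas of the proof}

Write $\gamma(\xi)=\log(10+|\xi|)$ for the symbol of $\Gamma$. Consider an energy $\int w|\widehat\theta|^2\,\ud\xi$ with a radial weight $w$. A triad $\xi_1+\xi_2+\xi_3=0$ contributes to its time derivative with a coefficient proportional to
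\begin{equation*}
(\xi_1^\perp\cdot\xi_2)\,
\det\begin{pmatrix}\gamma(\xi_1)&\gamma(\xi_2)&\gamma(\xi_3)\\1&1&1\\w(\xi_1)&w(\xi_2)&w(\xi_3)\end{pmatrix}.
\end{equation*}
The determinant vanishes for $w=1$ and for $w=\gamma$, which are the two quadratic conservation laws. The Sobolev weight is $w=e^{2s\gamma}$, a smooth function of $\gamma$, so the determinant carries a factor $\gamma(\xi_j)-\gamma(\xi_i)$ for each pair of consecutive frequencies.

Suppose that $|\xi_1|\le|\xi_2|\le|\xi_3|$. The factor $\gamma(\xi_3)-\gamma(\xi_2)$ is at most $|\xi_1|/|\xi_2|$. It moves the derivative in $\xi_1^\perp\cdot\xi_2$ from the high frequency to the low one. The factor $\gamma(\xi_2)-\gamma(\xi_1)$ is at most one logarithm, and this is the entire loss. In the $L^2$ estimate for a difference of two solutions only a factor of the first kind appears, so nothing is lost there.

\subsection{Open problems}

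Our estimates use the quantity $\int|\xi|^2|\widehat\theta|\,\ud\xi$, which is controlled by the $H^s$ norm only for $s>3$. We do not know whether there is a losing estimate for arbitrary data in $H^3$. The question of finite-time blow-up, raised in \cite{CJNO}, is not addressed by our method.

\section{Proofs}

Theorem~\ref{thm:wp} is proved in \S\ref{subsec:wp} and Theorem~\ref{thm:smooth} in \S\ref{subsec:smooth}. The three domains are treated together, and all functions on $\Omega$ are real-valued.

\subsection{Local well-posedness for \eqref{eq:model}}\label{subsec:wp}

Let $\widehat f(\xi)=\int_\Omega e^{-ix\cdot\xi}f(x)\,\ud x$, where $\xi$ ranges over $\bbR^2$, $\bbZ^2$ or $\bbZ\times\bbR$. The measure $\ud\xi$ is $(2\pi)^{-2}$ times Lebesgue, counting or product measure, so that $\nrm{\widehat f}_{L^2}=\nrm{f}_{L^2}$. We set
\begin{equation*}
\brk{\xi}=10+|\xi|,\qquad \gamma(\xi)=\log\brk{\xi},\qquad \nrm{f}_X=\int|\xi|^2|\widehat f(\xi)|\,\ud\xi,\qquad Q(f)=\nabla^\perp\Gamma f\cdot\nabla f .
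\end{equation*}
Then \eqref{eq:model} reads $\partial_t\theta=Q(\theta)$. By the Cauchy--Schwarz inequality, for $\sigma>3$,
\begin{equation}\label{eq:X}
\nrm{f}_X\le c_\sigma\nrm{f}_{H^\sigma},\qquad c_\sigma^2=\int\brk{\xi}^{4-2\sigma}\,\ud\xi<\infty .
\end{equation}
Since $H^{3/2}(\Omega)$ is an algebra and $\gamma(\xi)\le\brk{\xi}^{1/2}$, we also have
\begin{equation}\label{eq:product}
\nrm{\nabla^\perp\Gamma f\cdot\nabla g}_{H^{3/2}}\le C\nrm{f}_{H^3}\nrm{g}_{H^3}.
\end{equation}
Thus $Q:H^3\to H^{3/2}$ is Lipschitz on bounded sets.

Let $\Sigma$ be the set of triples of frequencies with $\xi_1+\xi_2+\xi_3=0$. We give it the measure $\ud\xi_1\,\ud\xi_2$, which is invariant under permutations of the three frequencies. For a function $a(\xi)$ we abbreviate $a(\xi_j)$ to $a_j$. On $\Sigma$, the quantity
\begin{equation*}
A=\xi_1^\perp\cdot\xi_2=\xi_2^\perp\cdot\xi_3=\xi_3^\perp\cdot\xi_1
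\end{equation*}
changes sign when any two frequencies are exchanged. Young's and Plancherel's theorems give
\begin{equation}\label{eq:tri}
\int_\Sigma|a_1b_2c_3|\le\nrm{a}_{L^1}\nrm{b}_{L^2}\nrm{c}_{L^2},\qquad
\int_\Omega(\nabla^\perp f\cdot\nabla g)\,h\,\ud x=-\int_\Sigma A\,\widehat f_1\,\widehat g_2\,\widehat h_3 .
\end{equation}
The last integral converges absolutely for $f,g\in H^{5/2}$ and $h\in L^2$, which covers every use below.

Both of our energy estimates rest on the following inequality.

\begin{lemma}\label{lem:triangle}
On $\Sigma$ we have $|A|\,|\gamma_3-\gamma_2|\le|\xi_1|^2$.
\end{lemma}

\begin{proof}
By symmetry we may assume $|\xi_2|\le|\xi_3|$. Then $|A|\le|\xi_1||\xi_2|$ and
\begin{equation*}
0\le\gamma_3-\gamma_2=\log\Big(1+\frac{|\xi_3|-|\xi_2|}{\brk{\xi_2}}\Big)\le\frac{|\xi_1|}{\brk{\xi_2}}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:energy}
If $s\ge0$ and $f\in L^2$ has compactly supported Fourier transform, then
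\begin{equation}\label{eq:high}
|\brk{Q(f),f}_{H^s}|\le s2^{s+1}\nrm{f}_X\nrm{\Gamma^{\frac12}f}_{H^s}^2 .
\end{equation}
If $f,g\in H^3$ and $\nrm{g}_X<\infty$, then
\begin{equation}\label{eq:diff}
|\brk{Q(f)-Q(g),f-g}_{L^2}|\le\tfrac12\nrm{g}_X\nrm{f-g}_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w(\xi)=\brk{\xi}^{2s}=e^{2s\gamma(\xi)}$. We apply \eqref{eq:tri} and average over the six permutations of the frequencies:
\begin{equation*}
\brk{Q(f),f}_{H^s}=-\int_\Sigma A\,\gamma_1w_3\,\widehat f_1\widehat f_2\widehat f_3=-\frac16\int_\Sigma A\,D\,\widehat f_1\widehat f_2\widehat f_3,
\end{equation*}
where
\begin{equation}\label{eq:D}
D=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\gamma_{\pi(1)}w_{\pi(3)}
=(\gamma_3-\gamma_2)(w_2-w_1)-(\gamma_2-\gamma_1)(w_3-w_2).
\end{equation}
The product $AD$ is symmetric, so it suffices to consider the region
$\Sigma_+=\{|\xi_1|\le|\xi_2|\le|\xi_3|\}$, whose six permuted copies cover $\Sigma$. There the mean value theorem gives $0\le w_j-w_i\le2sw_3(\gamma_j-\gamma_i)$ for $i<j$. Hence both products on the right of \eqref{eq:D} lie between $0$ and $2sw_3(\gamma_2-\gamma_1)(\gamma_3-\gamma_2)$, and this number bounds $|D|$. By Lemma~\ref{lem:triangle},
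\begin{equation}\label{eq:key}
|\brk{Q(f),f}_{H^s}|\le2s\int_{\Sigma_+}|\xi_1|^2\,(\gamma_2-\gamma_1)\brk{\xi_3}^{2s}\,|\widehat f_1\widehat f_2\widehat f_3| .
\end{equation}
On $\Sigma_+$ we have $\brk{\xi_3}\le2\brk{\xi_2}$ and $\gamma_2-\gamma_1\le\gamma_2\le(\gamma_2\gamma_3)^{\frac12}$, so that
\begin{equation*}
(\gamma_2-\gamma_1)\brk{\xi_3}^{2s}\le2^s\cdot\gamma_2^{\frac12}\brk{\xi_2}^s\cdot\gamma_3^{\frac12}\brk{\xi_3}^s .
\end{equation*}
Young's inequality in \eqref{eq:tri} now gives \eqref{eq:high}.

For \eqref{eq:diff}, let $\phi=f-g$. Then $Q(f)-Q(g)=\nabla^\perp\Gamma f\cdot\nabla\phi-\nabla^\perp g\cdot\nabla\Gamma\phi$. Using \eqref{eq:tri} and averaging over the exchange of $\xi_2$ and $\xi_3$, we find
\begin{equation*}
\brk{Q(f)-Q(g),\phi}_{L^2}=\int_\Sigma A\,(\gamma_2\widehat g_1-\gamma_1\widehat f_1)\,\widehat\phi_2\widehat\phi_3
=\frac12\int_\Sigma A\,(\gamma_2-\gamma_3)\,\widehat g_1\widehat\phi_2\widehat\phi_3 .
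\end{equation*}
Lemma~\ref{lem:triangle} and Young's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
We take $K=s_02^{s_0+1}c_\sigma$. Note that $\sigma\le s(t)\le s_0$ on $[0,T]$.

\medskip

\noindent\textit{Uniform bound.} For $N\ge1$, let $P_N$ be the Fourier projection onto $\{|\xi|\le N\}$, and consider
\begin{equation}\label{eq:trunc}
\partial_t\theta_N=P_NQ(\theta_N),\qquad\theta_N(0)=P_N\theta_0 .
\end{equation}
All Sobolev norms are equivalent on $P_NL^2$. By \eqref{eq:product}, this is an ordinary differential equation in $P_NL^2$ whose right side is Lipschitz on bounded sets. It has a $C^1$ solution, which continues as long as its norm stays bounded. For $t\le T$ in the interval of existence, set $F(t)=\nrm{\theta_N(t)}_{H^{s(t)}}$. Since $\partial_t\brk{\xi}^{2s(t)}=-2M\gamma(\xi)\brk{\xi}^{2s(t)}$, the bounds \eqref{eq:high} and \eqref{eq:X} give
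\begin{equation*}
\frac12\frac{\ud}{\ud t}F^2=-M\nrm{\Gamma^{\frac12}\theta_N}_{H^{s(t)}}^2+\brk{Q(\theta_N),\theta_N}_{H^{s(t)}}\le(KF-M)\nrm{\Gamma^{\frac12}\theta_N}_{H^{s(t)}}^2 .
\end{equation*}
Thus $F$ is nonincreasing as long as $KF\le M$. Since $KF(0)<M$, the function $KF$ never reaches $M$. Hence $\theta_N$ exists on all of $[0,T]$, and
\begin{equation}\label{eq:unif}
\nrm{\theta_N(t)}_{H^{s(t)}}\le\nrm{\theta_0}_{H^{s_0}},\qquad\nrm{\theta_N(t)}_X\le c_\sigma\nrm{\theta_0}_{H^{s_0}} .
\end{equation}

\medskip

\noindent\textit{Convergence.} In this step $C$ denotes constants independent of $N$, $N'$ and $t$. Write \eqref{eq:trunc} as $\partial_t\theta_N=Q(\theta_N)-R_N$, where $R_N=(1-P_N)Q(\theta_N)$. By \eqref{eq:product} and \eqref{eq:unif},
\begin{equation*}
\nrm{R_N}_{L^2}\le N^{-1}\nrm{Q(\theta_N)}_{H^1}\le CN^{-1}.
\end{equation*}
For $N'\ge N$, the difference $\phi=\theta_N-\theta_{N'}$ satisfies $\nrm{\phi(0)}_{L^2}\le CN^{-1}$. By \eqref{eq:diff} and \eqref{eq:unif},
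\begin{equation*}
\frac{\ud}{\ud t}\nrm{\phi}_{L^2}^2\le\nrm{\theta_{N'}}_X\nrm{\phi}_{L^2}^2+2\nrm{R_N-R_{N'}}_{L^2}\nrm{\phi}_{L^2}\le C\nrm{\phi}_{L^2}^2+CN^{-2}.
\end{equation*}
Gr\"onwall's inequality gives $\nrm{\phi(t)}_{L^2}\le CN^{-1}$ on $[0,T]$. Interpolating with the $H^\sigma$ bound contained in \eqref{eq:unif}, we see that $\theta_N$ converges in $C([0,T];H^3)$ to a limit $\theta$. Then $Q(\theta_N)\to Q(\theta)$ in $C([0,T];H^{3/2})$, and the integrated form of \eqref{eq:trunc} becomes
\begin{equation*}
\theta(t)=\theta_0+\int_0^tQ(\theta(\tau))\,\ud\tau .
\end{equation*}
So $\theta\in C^1([0,T];H^{3/2})$ solves \eqref{eq:model} with data $\theta_0$. For each $t$, a subsequence of $\widehat\theta_N(t)$ converges almost everywhere to $\widehat\theta(t)$. Fatou's lemma and \eqref{eq:unif} therefore give \eqref{eq:main}.

\medskip

\noindent\textit{Uniqueness.} Let $\widetilde\theta\in L^\infty([0,T];H^3)$ be a distributional solution with data $\theta_0$. By \eqref{eq:product}, $\partial_t\widetilde\theta\in L^\infty([0,T];L^2)$, so $\widetilde\theta$ is Lipschitz in time with values in $L^2$. By \eqref{eq:diff}, \eqref{eq:X} and \eqref{eq:main}, for almost every $t$,
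\begin{equation*}
\frac{\ud}{\ud t}\nrm{\widetilde\theta-\theta}_{L^2}^2\le\nrm{\theta}_X\nrm{\widetilde\theta-\theta}_{L^2}^2\le c_\sigma\nrm{\theta_0}_{H^{s_0}}\nrm{\widetilde\theta-\theta}_{L^2}^2 .
\end{equation*}
Gr\"onwall's inequality shows that $\widetilde\theta=\theta$.
\end{proof}

\begin{remark}
The velocity in \eqref{eq:model} may be defined by any real symbol $p$ in place of $\gamma$, provided that $|p(\xi)-p(\eta)|\le B|\gamma(\xi)-\gamma(\eta)|$. Indeed, \eqref{eq:product} still holds, and only differences of the symbol occur after symmetrization. Estimating the two products in \eqref{eq:D} separately, we obtain \eqref{eq:high} and \eqref{eq:diff} with an extra factor $2B$. Hence Theorem~\ref{thm:wp} holds with $2BK$ in place of $K$. Examples are $\log(10+|\xi|^2)$ and $\log^\beta(10+|\xi|)$ with $\beta\le1$.
\end{remark}

\subsection{Propagation of smoothness}\label{subsec:smooth}

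We return to \eqref{eq:key} and show that the coefficient of the logarithm grows only linearly in the Sobolev exponent.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $0\le r\le m$. On $\Sigma_+$ put $y=\gamma_2-\gamma_1\ge0$, so that
$\brk{\xi_3}\le\brk{\xi_2}+\brk{\xi_1}=(1+e^{-y})\brk{\xi_2}$.
By convexity, $(1+z)^m\le1+2^mz$ for $0\le z\le1$. Since $ye^{-y}\le1$, it follows that
\begin{equation*}
y\brk{\xi_3}^{2r}\le y(1+2^me^{-y})\brk{\xi_2}^r\brk{\xi_3}^r\le\big((\gamma_2\gamma_3)^{\frac12}+2^m\big)\brk{\xi_2}^r\brk{\xi_3}^r .
\end{equation*}
Inserting this in \eqref{eq:key} with $s=r$, we obtain
\begin{equation}\label{eq:refined}
|\brk{Q(f),f}_{H^r}|\le2r\nrm{f}_X\big(\nrm{\Gamma^{\frac12}f}_{H^r}^2+2^m\nrm{f}_{H^r}^2\big).
\end{equation}

Now take $L=2c_\sigma\nrm{\theta_0}_{H^{s_0}}$ and $r(t)=me^{-Lt}$. The solutions $\theta_N$ of \eqref{eq:trunc} satisfy $2\nrm{\theta_N}_X\le L$ by \eqref{eq:unif}. Since $\dot r=-Lr$, the estimate \eqref{eq:refined} gives
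\begin{equation*}
\frac12\frac{\ud}{\ud t}\nrm{\theta_N}_{H^{r(t)}}^2=-Lr\nrm{\Gamma^{\frac12}\theta_N}_{H^{r(t)}}^2+\brk{Q(\theta_N),\theta_N}_{H^{r(t)}}\le2^mLr\nrm{\theta_N}_{H^{r(t)}}^2 .
\end{equation*}
As $\int_0^tLr\,\ud\tau\le m$, we conclude that $\nrm{\theta_N(t)}_{H^{r(t)}}\le e^{m2^m}\nrm{\theta_0}_{H^m}$ on $[0,T]$. This bound passes to $\theta$ by Fatou's lemma.

If $\theta_0\in H^\infty$, then $\theta$ is bounded in every $H^k$ on $[0,T]$, because $L$ and $T$ do not depend on $m$. By interpolation, $\theta\in C([0,T];H^k)$ for every $k$. The bilinear map in \eqref{eq:product} is bounded from $H^{k+2}\times H^{k+2}$ to $H^k$ for $k\ge2$. Differentiating the equation repeatedly in time therefore shows that $\theta\in C^\infty([0,T];H^k)$ for every $k$.
\end{proof}

\end{document}
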